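**Origin and persistence of the anomaly in coupled parametric resonance**

Claude

*Autonomous unpublished manuscript*

**Two coupled auto-parametric microbeams have been seen to vibrate in different sub-harmonic mode shapes when only one is driven, an effect thought to lie beyond standard theory. We derive it from the standard averaged equations, for a coupler attached near a node of the dominant mode. Explicit bounds on the modal content are proved for every trajectory, any number of beams and any coupler stiffness. The anomaly is also shown to occur under symmetric drive. With a crossed coupler it becomes exact, and the two beams can have equal modal amplitudes.**

Ganesan, Do and Seshia [1] drove one of two coupled free-free beams at $\omega$ and imaged the response at $\omega/2$. The driven beam showed a "dominant" flexural mode and its neighbour a different, "recessive" one. They attributed this to an intermediate level of coupling together with an asymmetric drive, but gave no equations. Later work found competing sub-harmonic shapes in a single beam [2], frequency combs in the coupled geometry [3] and existence conditions for single-beam combs [4]. The theory of coupled parametric oscillators now covers chaos [5], persistent beats [6], the instability landscape of networks [7] and limit cycles when only one resonator is pumped [8]. These theories give each resonator one sub-harmonic mode, so they cannot distinguish shapes within it, and we know of no derivation of the anomaly. This letter supplies one, and shows that neither an upper limit on the coupling nor an asymmetric drive is needed. All results are theoretical.

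The model consists of $N$ identical beams. Beam $j$ carries an extensional amplitude $p_j$ at $\omega$, a dominant amplitude $d_j$ at $\omega/2$, and a vector $r_j$ of $M$ recessive amplitudes at $\omega/2$. As proposed in [1], the recessive modes have no quadratic nonlinearity (Supplementary section S2 relaxes this). Averaging gives (section S1)

$$\dot p_j=-\kappa\Big(\lambda p_j+i\sum_l J_{jl}p_l+d_j^2-f_j\Big),\tag{1a}$$

$$\dot d_j=-\zeta d_j+p_jd_j^*-i\theta^{T}F_j,\tag{1b}$$

$$\dot r_j=-Zr_j-iF_j,\qquad F_j=\sum_l H_{jl}(r_l+\theta d_l).\tag{1c}$$

Time $\tau$ is measured in decay times of the dominant mode, $f_j$ is the drive and $\kappa>0$. Damping and detuning enter through $\lambda=1+i\sigma$, $\zeta=1+i\delta$ and $Z=\mathrm{diag}(\gamma_n+i\delta_n)$, with $\gamma=\min\gamma_n>0$. The couplers are described by arbitrary real symmetric matrices $J$ and $H$. The real vector $\theta$ compares the dominant mode with the recessive modes at the attachments, and is small near a node of the dominant mode.

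We represent the device of [1] by the *basic pair*: two beams A and B, with $M=1$ and $\theta>0$, joined by one spring of stiffness $k\neq0$. Thus

$$F_A=-F_B=k\,[(r_A+\theta d_A)-(r_B+\theta d_B)],$$

and $J$ has only an off-diagonal entry, also written $J$.

Since such systems need not settle, modal content is measured along a trajectory by

$$D_j^2=\int_0^T|d_j|^2d\tau,\qquad R_j^2=\int_0^T|r_j|^2d\tau,\qquad D^2=\sum_jD_j^2,\qquad R^2=\sum_jR_j^2 .$$

The bounds use the following constants, none of which involves $H$:

$$E=\frac{|f|^2}{2\min(1,\gamma,\kappa/2)},\quad P=\sqrt{\kappa E},\quad h=|(Z+\zeta^*)\theta|,\quad \varepsilon^2=\sum_n\frac{\theta_n^2(\gamma_n^2+\delta_n^2)}{\gamma_n},$$

$$\rho_j=\frac{|f_j|}{|\lambda|}+P\Big(\sum_lJ_{jl}^2\Big)^{1/2},\qquad m_j=1-\rho_j-\frac{|\theta|^2E}{4}.$$

Here $|\cdot|$ is the Euclidean norm. The condition $m_j>0$ keeps beam $j$ below threshold. Let $e_-$ and $e_+$ be the least and greatest values of $\mathrm{Re}[(\theta^Tr)^*\theta^TZr]$ over unit vectors $r\in\mathbb C^M$. For $M=1$ both equal $\gamma\theta^2$. Finally, $\bar p=(\lambda+iJ)^{-1}f$ is the linear extensional response.

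**Theorem 1.** *For every $H$ and every solution of (1), the following hold with a constant $C$ independent of $T$.*

*(a) If $m_j>0$, then $X_j^-R_j-C\le D_j\le X_j^+R_j+C$, where $X_j^-\le X_j^+$ are the roots, always real, of*

$$m_jx^2-(h+\rho_j|\theta|)\,x+e_-=0.\tag{2}$$

*(b) If $\gamma>e_+$, then $R\le YD+C$, where $Y=(h+P|\theta|)/(\gamma-e_+)$.*

*(c) Suppose that $\gamma>e_+$, that $m_j>0$ for all $j\ne A$, and that $XY<1$, where $X=\max_{j\neq A}X_j^+$. Then $R\le YD_A/(1-XY)+C$. If also $|\bar p_A|>|\zeta|+\varepsilon^2$, then $D_A\to\infty$ for almost every initial state.*

*(d) For the basic pair, $r_A+r_B\to0$ exponentially. Under the hypotheses of (c), $R_A\le YD_A/(\sqrt2-XY)+C$, and $R_B\to\infty$ whenever $D_A\to\infty$.*

The proofs are in sections S2 and S3. Both $X$ and $Y$ are of order $|\theta|$. For small $\theta$, the driven beam is therefore dominant, and every other beam that keeps moving is recessive. The fraction of the sub-harmonic energy of each beam in the "wrong" shape is $O(|\theta|^2)$. This holds whether the motion is steady, a comb or chaotic.

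The mechanism is simple. Even a very stiff spring only makes the two attachment points move together. Near a node of the dominant mode that motion is small, and beam B follows it with its recessive mode, which is thus forced and needs no parametric gain. A stiffer spring does not lock the dominant modes together.

The condition on $\theta$ is also necessary. For the basic pair with $m_B>0$, equation (2) gives $X_B^-\ge\gamma\theta/(|Z+\zeta^*|+\rho_B)$. Beam B cannot be recessive when this number exceeds one.

As an illustration, take the basic pair with zero detunings, $\gamma=1$, $\kappa=2$, $\theta=0.05$, $J=0.1$, $f_B=0$ and $f_A=1.8$, about 5 dB above threshold. Then $P=1.8$, $\rho_B=0.18$, $X<0.104$ and $Y<0.191$. For every $k\ne0$ and almost every initial state, in the long run beam A is more than 98% dominant and beam B is more than 98% recessive.

The drive level dependence follows from the steady states. Setting the derivatives in (1b) and (1c) to zero gives

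$$\zeta d_j-p_jd_j^*=\theta^TZr_j,\qquad\text{so that}\qquad \big||\zeta|-|p_j|\big|\,|d_j|\le|Z\theta|\,|r_j|.\tag{3}$$

A vibrating beam can therefore have $|d_j|\ge|r_j|$ only if $|p_j|$ is within $|Z\theta|$ of the threshold $|\zeta|$. In particular, $|p_A|$ is clamped to $|\zeta|+O(\theta^2)$. This is the classical saturation phenomenon [9], and in the example it holds to 0.7%. Since $\lambda p_B=-iJp_A-d_B^2$ and $|d_B|^2=O(\theta^4)|d_A|^2$, the motion of the non-driven beam at $\omega$ saturates too, as reported in figure 3 of [1].

Equation (3) also locates the crossover in figure 4 of [1]. As $f_B$ is raised, beam B must remain recessive until its own extensional amplitude comes within $|Z\theta|$ of threshold. The next result provides stable states on both sides of the crossover.

**Theorem 2.** *Let $(p^\circ,d^\circ)$ be a steady state of (1a) and (1b) at $\theta=0$, with all eigenvalues in the open left half-plane. There is a $\theta_0>0$, independent of $H$, such that for $|\theta|<\theta_0$ the system (1) has an asymptotically stable steady state with $(p,d)=(p^\circ,d^\circ)+O(|\theta|^2)$. Beams with $d_j^\circ\neq0$ have $|r_j|=O(|\theta|)|d_j|$. Beams with $d_j^\circ=0$ have $|d_j|=O(|\theta|)|r_j|$. The estimates are uniform in $H$.*

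For $\sigma\delta\ge-1$ and small $J$, this applies with each beam oscillating if $|f_j|>|\lambda\zeta|$ and quiet if $|f_j|<|\lambda\zeta|$ (section S4). Equal drives allow two kinds of response.

**Theorem 3.** *Let all beams receive the same drive $f_0$.*

*(a) For the basic pair with $\delta=0$ and $|f_0|>|\lambda+iJ|$, there is an in-phase state with $d_A=d_B\neq0$ and $r_A=r_B=0$. It is asymptotically stable for every $k$, $\theta$ and $J$.*

*(b) Let $\sigma\delta>1$ and $|\sigma+\delta|<|f_0|<|\lambda\zeta|$. For sufficiently small $J$ and $\theta$, independently of $H$, each of the $2^N$ choices of oscillating beams gives a stable state as in Theorem 2. For the basic pair, these include a state with A dominant and B recessive, and with $r_B\neq0$.*

Part (a) is the symmetric response seen in [1]. Part (b) predicts the anomaly in a perfectly symmetric device under a perfectly symmetric drive.

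A single spring cannot make the anomaly pure. By Theorem 1(d), the recessive motion of B is matched by an equal and opposite admixture in A. A crossed coupler removes this limit. Take $M=1$, let one spring join a node of the recessive mode on A to a node of the dominant mode on B, and add its mirror image. With the static frequency shifts absorbed in $\zeta$ and $Z$, equations (1b) and (1c) are replaced by

$$\dot d_A=-\zeta d_A+p_Ad_A^*+iKr_B,\qquad \dot r_B=-Zr_B+iKd_A,\tag{4}$$

and the same equations with A and B exchanged. The constant $K$ is real.

**Theorem 4.** *For the crossed coupler with $\rho_B<1$, $d_B$ and $r_A$ tend to zero exponentially from every initial state, for every $K$. Now let $J$, $f_B$ and all detunings vanish, and let $K=\gamma<\kappa$. Then for every $f_A>1+\gamma$ there is an asymptotically stable state with*

$$d_B=r_A=0,\qquad |d_A|=|r_B|=\sqrt{f_A-1-\gamma}.$$

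In summary, the anomaly follows from conventional auto-parametric dynamics once each beam is allowed two mode shapes. It survives stiff coupling and unsteady motion, can arise spontaneously, and can be made exact. The crossed coupler would convert one mode shape into another without residue, which may be useful in mode-selective sensors and filters.

These theorems concern the averaged equations, in which coupling may greatly exceed the linewidths but must remain small compared with $\omega$. The equations omit non-resonant quadratic terms [10] and do not describe the rise in the driven beam's signal at $\omega$ reported in [1]. Since [1] gives no value of $\theta$, no fit to that device is claimed. The single-spring explanation can be tested directly, because the driven beam must contain the recessive mode with the same amplitude as its neighbour and the opposite sign.

**Acknowledgements**

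The proofs borrow several ideas. The combination $d_j-\theta^Tr_j$ is a dark mode in the sense of Morris and Shore [11]. Bounding time averages with auxiliary functions is a standard method [12], and has been applied to the stability of coupled parametric oscillators [13]. Theorem 2 adapts continuation from the uncoupled limit [14] so that it is uniform in the stiffness. The bistability of an isolated resonator is classical [9,15].

---

**Supplementary Information**

**Origin and persistence of the anomaly in coupled parametric resonance**

**Supplementary section S1**

Derivation of the amplitude equations

Let $\xi_j$, $x_j$ and $y_{jn}$ be the mass-normalized extensional, dominant and recessive coordinates. Their frequencies are $\Omega$, $\omega_0$ and $\omega_n$, and their amplitude decay rates are $\Gamma_p$, $\Gamma_0$ and $\Gamma_n$. The force $\mathrm{Re}(\Phi_je^{-i\omega t})$ acts on $\xi_j$.

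A coupler senses a list of displacements and slopes on beam $j$, of the form $Uy_j+\phi x_j$. We assume that $\phi=U\theta$ for some real $\theta$. For one spring and one recessive mode, $\theta$ is the ratio of the two mode shapes at the attachment. The coupling energy then depends only on $\eta_j=y_j+\theta x_j$, and the interaction potential is

$$\beta\sum_j\xi_jx_j^2+\tfrac12\xi^TS_p\,\xi+\tfrac12\eta^TS_f\,\eta .$$

Near resonance, averaging turns $\ddot x+2\Gamma_0\dot x+\omega_0^2x=\mathrm{Re}(Ge^{-i\nu t})$, with $x=\mathrm{Re}(ae^{-i\nu t})$, into

$$da/dt=-[\Gamma_0+i(\omega_0-\nu)]a+iG/2\nu .$$

Write $\xi_j=\mathrm{Re}(A_je^{-i\omega t})$ and $x_j=\mathrm{Re}(a_je^{-i\omega t/2})$. The resonant quadratic forces are $G=-\beta A_ja_j^*$ on $x_j$ and $G=-\beta a_j^2/2$ on $\xi_j$. Now set

$$\tau=\Gamma_0t,\qquad p_j=-\frac{i\beta A_j}{\omega\Gamma_0},\qquad d_j=\frac{\beta a_j}{2\omega\sqrt{\Gamma_0\Gamma_p}},\qquad f_j=\frac{\beta\Phi_j}{2\omega^2\Gamma_0\Gamma_p},$$

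and scale the recessive amplitudes like $d_j$. This gives (1) with

$$\kappa=\frac{\Gamma_p}{\Gamma_0},\quad \sigma=\frac{\Omega-\omega}{\Gamma_p},\quad \delta=\frac{\omega_0-\omega/2}{\Gamma_0},\quad \gamma_n+i\delta_n=\frac{\Gamma_n+i(\omega_n-\omega/2)}{\Gamma_0},$$

and with $J=S_p/(2\omega\Gamma_p)$ and $H=S_f/(\omega\Gamma_0)$.

**Supplementary section S2**

Bounds on the modal content: Theorem 1(a,b)

Below, $C$ denotes constants that may depend on the parameters and the initial state, but not on $T$. The matrices $Z$ and $\Gamma=\mathrm{Re}\,Z$ act beam by beam on the full vector $r$.

*Energy balance.* Put $b_j=r_j+\theta d_j$ and $g_j=-|d_j|^2+\mathrm{Re}(p_jd_j^{*2})$. Since $b^\dagger Hb$ is real,

$$\tfrac12\tfrac{d}{d\tau}\big(|d|^2+|r|^2\big)=\sum_jg_j-r^\dagger\Gamma r.\tag{S1}$$

Let $\mathcal E=|d|^2+|r|^2+|p|^2/\kappa$ and $\mu=\min(1,\gamma,\kappa/2)$. The cubic terms cancel in $\dot{\mathcal E}$, and $|f||p|\le(|f|^2+|p|^2)/2$, so

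$$\tfrac12\dot{\mathcal E}\le-|d|^2-\gamma|r|^2-|p|^2+|f||p|\le-\mu\mathcal E+\tfrac12|f|^2 .$$

All solutions are therefore bounded for $\tau\ge0$. Up to exponentially decaying terms, $\mathcal E\le E$ and $|p|\le P$. Such terms contribute only constants to the integrals below.

*Elimination of the coupler.* For $q_j=d_j-\theta^Tr_j$, the force $F_j$ cancels:

$$\dot q_j=-\zeta d_j+p_jd_j^*+\theta^TZr_j.\tag{S2}$$

With $v_j=\theta^Tr_j$, this gives $\tfrac12\tfrac{d}{d\tau}|q_j|^2=g_j+I_j$, where

$$I_j=\mathrm{Re}\big[d_j^*\,\theta^T(Z+\zeta^*)r_j\big]-\mathrm{Re}(p_jd_j^*v_j^*)-\mathrm{Re}(v_j^*\,\theta^TZr_j).\tag{S3}$$

*Proof of (b).* Subtracting these identities from (S1) gives

$$\tfrac12\tfrac{d}{d\tau}\big(|d|^2+|r|^2-|q|^2\big)=-r^\dagger\Gamma r-\sum_jI_j\le-(\gamma-e_+)|r|^2+(h+|p||\theta|)|d||r| .$$

The bracket on the left is bounded. Integration and the Cauchy–Schwarz inequality give $R(R-YD)\le C$. If $R>YD$, then $(R-YD)^2\le C$, which proves (b).

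*Proof of (a).* Split $p_j=u+\pi$, where

$$\dot\pi=-\kappa(\lambda\pi+d_j^2),\quad\pi(0)=0,\qquad \dot u=-\kappa\Big(\lambda u+i\sum_lJ_{jl}p_l-f_j\Big).$$

Both parts are bounded. Since $|e^{-\kappa\lambda\tau}|=e^{-\kappa\tau}$, variation of constants gives $|u|\le\rho_j$ up to an exponentially decaying term. Also,

$$\tfrac1{2\kappa}\tfrac{d}{d\tau}|\pi|^2=-|\pi|^2-\mathrm{Re}(\pi d_j^{*2}).\tag{S4}$$

The last term cancels the contribution of $\pi$ to $g_j$. The contribution of $\pi$ to $I_j$ obeys

$$-\mathrm{Re}(\pi d_j^*v_j^*)\le|\pi|^2+\tfrac14|\theta|^2\mathcal E\,|d_j|^2 .$$

Hence

$$\tfrac12\tfrac{d}{d\tau}\Big(|q_j|^2+\frac{|\pi|^2}{\kappa}\Big)\le-\Big(1-|u|-\frac{|\theta|^2\mathcal E}{4}\Big)|d_j|^2+(h+|u||\theta|)|d_j||r_j|-e_-|r_j|^2 .$$

Integration gives

$$m_jD_j^2-(h+\rho_j|\theta|)D_jR_j+e_-R_j^2\le C.\tag{S5}$$

Taking $r$ parallel to $\theta$ shows that $e_-\le\theta^T\Gamma\theta$. Moreover, $h^2\ge\sum_n\theta_n^2(1+\gamma_n)^2\ge4\theta^T\Gamma\theta$ and $0<m_j\le1$. The roots of (2) are therefore real, and (S5) reads

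$$(D_j-X_j^-R_j)(D_j-X_j^+R_j)\le C .$$

If $D_j$ lies outside the interval $[X_j^-R_j,X_j^+R_j]$, the left side is at least the square of its distance from that interval. This proves (a). ∎

*Further nonlinearities.* Add a Duffing term $-i\alpha|d_j|^2d_j$ to (1b), with $\alpha$ real. Give the recessive modes a parametric gain by adding $p_j\Lambda r_j^*$ to (1c) and $r_j^T\Lambda r_j$ to $d_j^2$ in (1a). Here $\Lambda$ is real symmetric, with norm $\chi$.

The bound on $\mathcal E$ is unchanged. Up to decaying terms, the right side of (S1) grows by at most $\chi P|r|^2$, and $I_j$ changes by at most

$$(|\alpha|E+\chi P)|\theta||d_j||r_j|+\chi P|\theta|^2|r_j|^2 .$$

The new forcing in (1a) is assigned to $u$. Parts (a) and (b) then hold with

$$h\to h+(|\alpha|E+\chi P)|\theta|,\qquad e_\pm\to e_\pm\pm\chi P|\theta|^2,\qquad\rho_j\to\rho_j+\chi E,$$

and with $\gamma\to\gamma-\chi P$ in the hypothesis of (b) and the denominator of $Y$.

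**Supplementary section S3**

Onset and persistence of the sub-harmonic motion: Theorem 1(c,d)

By (a), $D\le D_A+XR+C$. Combining this with (b) gives

$$(1-XY)R\le YD_A+C,\qquad(1-XY)D\le D_A+C .$$

To finish (c), it suffices to show that $D\to\infty$ for almost every initial state.

*Instability of the quiet state.* The quiet state is $p=\bar p$, $d=r=0$. Applying the bound on $\mathcal E$ to it gives $|\bar p|\le P$. Equation (1a) then gives $|\bar p_j|\le\rho_j<1$ for $j\ne A$.

The linearized equations for $(d,r)$ are (1b) and (1c) with $p=\bar p$. Let $L$ be their real matrix. Split the variables into $d_A$ and the rest, $w$. By (S1) with $d_A=0$, the block $L_{ww}$ is strictly dissipative. Its dimension is even, so $\det L_{ww}>0$. Thus $\det L$ has the sign of $\det S$, where $S$ is the $2\times2$ Schur complement.

The vector $Sd_A$ is the value of $\dot d_A$ when $w$ is chosen to make $\dot w=0$. In that case $-iF_A=Zr_A$, so

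$$Sd_A=-\zeta d_A+\bar p_Ad_A^*+z,\qquad z=\theta^TZr_A .$$

Identity (S1) at this point reads

$$g_A+\mathrm{Re}(d_A^*z)=\sum_jg_j-r^\dagger\Gamma r .$$

Since $g_j\le0$ for $j\neq A$, we obtain $r^\dagger\Gamma r\le|d_A||z|$. By Cauchy–Schwarz, $|z|^2\le\varepsilon^2r^\dagger\Gamma r$. Therefore

$$|z|\le\varepsilon^2|d_A|\qquad\text{for every }H .$$

The map $d_A\mapsto z$ is real-linear. Write it as $z=z_1d_A+z_2d_A^*$, so that $|z_1|+|z_2|\le\varepsilon^2$. When $|\bar p_A|>|\zeta|+\varepsilon^2$,

$$\det S=|\zeta-z_1|^2-|\bar p_A+z_2|^2<0 .$$

Hence $\det L<0$. As $L$ has even dimension, it has a positive real eigenvalue.

*Almost every initial state.* We use the centre-stable manifold theorem [16]. If a fixed point of a smooth local diffeomorphism has an eigenvalue outside the unit circle, then all orbits that stay sufficiently near it lie on a $C^1$ manifold of positive codimension. Apply this to the time-one map. The initial states attracted to the quiet state lie in countably many preimages of that manifold, and so form a set of measure zero.

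If $D$ is bounded, then $R$ is bounded by (b). The functions $d$ and $r$ are then square integrable with bounded derivatives, so they tend to zero, and $p\to\bar p$ by (1a). Thus $D\to\infty$ outside a set of measure zero. This proves (c).

*The basic pair.* Since $F_A+F_B=0$, the sum $r_A+r_B$ decays as $e^{-Z\tau}$. Hence $|R_A-R_B|\le C$, and

$$\sqrt2R_A-C\le R\le Y(D_A+XR_A)+C .$$

This is the stated bound on $R_A$.

Next consider the derivative of the bounded quantity $\mathrm{Im}(d_A^*r_B)$. It equals $k\theta|d_A|^2$ plus terms bounded by $C(|d_A||w|+|w|^2)$, where $w=(d_B,r_A,r_B)$. By (a) and the preceding paragraph, $\int_0^T|w|^2d\tau\le C(1+R_B)^2$. Integration gives

$$|k|\theta D_A^2\le C\big[D_A(1+R_B)+(1+R_B)^2\big].$$

Hence $D_A\le C(1+R_B)$, which proves (d). ∎

**Supplementary section S4**

Stable steady states: Theorem 2 and the isolated beam

*Existence.* Let $\Theta=I_N\otimes\theta$. The Hermitian part of $Z+iH$ is at least $\gamma$, so $\|(Z+iH)^{-1}\|\le1/\gamma$. The steady form of (1c) gives

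$$r=Bd,\qquad B=-\Theta+(Z+iH)^{-1}Z\Theta,\qquad\|B\|\le|\theta|+|Z\theta|/\gamma .$$

The steady form of (1b) is then the equation for $\theta=0$ with the extra term $Wd$. Here $W=\Theta^TZB$ is $O(|\theta|^2)$ uniformly in $H$. The implicit function theorem, with $W$ as the parameter, gives a steady state with $(p,d)=(p^\circ,d^\circ)+O(|\theta|^2)$ and $r=O(|\theta|)$. This proves the estimate for beams with $d_j^\circ\neq0$.

If $d_j^\circ=0$, the perturbation of $d_j$ decouples at $\theta=0$, with eigenvalues $-1\pm\sqrt{|p_j^\circ|^2-\delta^2}$. Stability therefore implies $|p_j^\circ|<|\zeta|$, and (3) gives $|d_j|=O(|\theta|)|r_j|$.

*Stability.* Use the variables $p$, $q=d-\Theta^Tr$ and $b=r+\Theta d$. The inverse transformation is

$$d=\frac{q+\Theta^Tb}{1+|\theta|^2},\qquad r=b-\Theta d .$$

The equations for $p$ and $q$ do not contain $H$. The equation for $b$ contains it only in the term $-i(1+\Theta\Theta^T)Hb$.

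Denote perturbations by tildes. Let $Q$ be the positive quadratic form whose derivative along the linearization of (1a) and (1b) at $\theta=0$ is $-|\tilde p|^2-|\tilde q|^2$. Set

$$V=Q(\tilde p,\tilde q)+\tilde b^\dagger(1+\Theta\Theta^T)^{-1}\tilde b .$$

The contribution of $H$ to $\dot V$ is $2\,\mathrm{Re}(-i\tilde b^\dagger H\tilde b)=0$. The remaining coefficients of $\dot V$ depend continuously on $\theta$ and the steady values of $(p,d)$. At $\theta=0$,

$$\dot V=-|\tilde p|^2-|\tilde q|^2-2\tilde b^\dagger\Gamma\tilde b .$$

So $\dot V$ is negative definite for all small $\theta$, uniformly in $H$. ∎

*The isolated beam.* We recall the classical calculation [9,15] for a single beam with drive $f_0$. The quiet state $p=f_0/\lambda$ is linearly stable when $|f_0|<|\lambda\zeta|$. An oscillating state with $n=|d|^2$ satisfies

$$p=\zeta d/d^*,\qquad|f_0|^2=(n+1-\sigma\delta)^2+(\sigma+\delta)^2 .$$

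Its upper branch is $n=\sigma\delta-1+\sqrt{|f_0|^2-(\sigma+\delta)^2}$. This is positive if $|f_0|>|\lambda\zeta|$, and also if $\sigma\delta>1$ and $|f_0|>|\sigma+\delta|$.

With $\nu=4\kappa n$ and $\ell=\kappa^2|\lambda|^2$, the characteristic polynomial is $s^4+a_1s^3+a_2s^2+a_3s+a_4$, where

$$a_1=2(1+\kappa),\quad a_2=\ell+4\kappa+\nu,\quad a_3=2\ell+(1+\kappa)\nu,\quad a_4=\kappa\nu(n+1-\sigma\delta).$$

All four coefficients are positive on the upper branch. The remaining Routh–Hurwitz quantity is

$$\frac{a_3}{a_1}\Big(a_2-\frac{a_3}{a_1}\Big)-a_4=\frac{\ell}{1+\kappa}\Big(\frac{\kappa\ell}{1+\kappa}+4\kappa\Big)+\nu\Big[\frac\ell2+\kappa(1+\sigma\delta)\Big].$$

It is positive for $\sigma\delta\ge-1$, so the upper branch is then linearly stable. Any product of stable single-beam states persists, and remains stable, for small $J$.

**Supplementary section S5**

Symmetric drive: Theorem 3

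*Proof of (a).* With $d_A=d_B$, $p_A=p_B$ and $r=0$, the spring force vanishes. The equations reduce to those of an isolated beam with $\sigma$ replaced by $\sigma+J$. The state therefore exists, with $|p_j|=1$. The linearized equations give

$$\tfrac12\tfrac{d}{d\tau}\Big(|\tilde d|^2+|\tilde r|^2+\frac{|\tilde p|^2}{2\kappa}\Big)=\sum_j\big[\mathrm{Re}(p_j\tilde d_j^{*2})-|\tilde d_j|^2\big]-\gamma|\tilde r|^2-\tfrac12|\tilde p|^2\le0 .$$

If the right side vanishes along a solution, then $\tilde r=\tilde p=0$. The linearization of (1a) then gives $d_j\tilde d_j=0$, so $\tilde d=0$. By LaSalle's principle, the linearization is asymptotically stable, and hence so is the state.

*Proof of (b).* In the stated range, an isolated beam has both a stable quiet state and a stable oscillating state (section S4). Choose either one on each beam, continue to small $J$, and apply Theorem 2. The quiet beams keep $d_j=0$ during the continuation in $J$, because that subspace is invariant at $\theta=0$.

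For the basic pair, let A be oscillating and B quiet, and suppose that $r_B=0$. Then (1c) gives $F_B=0$ and $r_A=0$, and (3) gives $d_B=0$. But then $F_B=-k\theta d_A\neq0$, a contradiction. ∎

**Supplementary section S6**

The crossed coupler: Theorem 4

The coupling in (4) conserves $|d|^2+|r|^2$, so the bounds on $\mathcal E$ and $u$ in section S2 still hold. Split $p_B=u+\pi$ as before. Equations (4) and (S4) give

$$\tfrac12\tfrac{d}{d\tau}\Big(|d_B|^2+|r_A|^2+\frac{|\pi|^2}{\kappa}\Big)\le-(1-|u|)|d_B|^2-\gamma|r_A|^2-|\pi|^2 .$$

Eventually $|u|\le(1+\rho_B)/2<1$, so $d_B$ and $r_A$ decay exponentially.

For the second claim, the variables $(p_B,d_B,r_A)$ decouple from the others, and their zero state is stable by the same inequality with $p_B$ in place of $\pi$ and $u=0$. Put $r_B=iw$ and drop the index A. The remaining equations are

$$\dot p=-\kappa(p+d^2-f),\qquad\dot d=-d+pd^*-\gamma w,\qquad\dot w=-\gamma w+\gamma d .$$

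They have the steady state $p=1+\gamma$, $d=w=\sqrt n$, with $n=f-1-\gamma>0$. The real and imaginary parts of the perturbations decouple.

For the imaginary parts,

$$\tfrac12\tfrac{d}{d\tau}\Big(\tilde d^2+\tilde w^2+\frac{\tilde p^2}{2\kappa}\Big)=-(2+\gamma)\tilde d^2-\gamma\tilde w^2-\tfrac12\tilde p^2,$$

so they decay. The real parts have the characteristic polynomial

$$s^3+\kappa s^2+2\kappa ns+2\kappa\gamma n .$$

By the Routh–Hurwitz criterion, its roots lie in the open left half-plane for every $n>0$ exactly when $\kappa>\gamma$. ∎
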